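\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The threshold for shock formation]{Gas dynamics with a commutator forcing:\\ the threshold for shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35L67, 35R11, 76N10, 92D25}
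\keywords{alignment, pressure, fractional dissipation, shock formation, continuation criterion.}

\begin{abstract}
We study the one-dimensional isentropic Euler equations driven by the singular alignment force $u\Lambda^\alpha\rho-\Lambda^\alpha(\rho u)$, $0<\alpha<2$. Without pressure, this force prevents shocks for every $\alpha$. With pressure and large data, shocks had been excluded only for $\alpha>5/3$.

We show that the threshold is $\alpha=1$. For $1<\alpha<2$ and any smooth pressure law with $p'>0$, a solution of any size stays smooth as long as its density is bounded above and below. For $0<\alpha<1$ and any pressure $\kappa\rho^\gamma$, $\gamma\geq1$, we construct smooth solutions of arbitrarily small amplitude whose slope blows up in finite time. Thus global regularity fails in this whole range, however weak the pressure. At the endpoint $\alpha=1$ we exclude shocks for the pressure $\kappa\rho^3$, $\kappa<1/12$, by an exact diagonalization of the system.
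\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Fundamentals. Commutator forcing in the presence of pressure}

This paper deals with the Euler-alignment system with pressure on the torus $\T=\R/2\pi\Z$,
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x+\frac{p(\rho)_x}{\rho}&=\aT(\rho,u),
\end{aligned}\right.\qquad (x,t)\in\T\times\R_+ .
\end{equation}
The pressure $p\in C^\infty(0,\infty)$ satisfies $p'>0$. The forcing is a commutator with the fractional Laplacian $\Lambda^\alpha=(-\p_{xx})^{\alpha/2}$, $0<\alpha<2$:
\begin{equation}\label{e:T}
\aT(\rho,u)=u\Lambda^\alpha\rho-\Lambda^\alpha(\rho u)=p.v.\int_\R\phi(x-y)\big(u(y)-u(x)\big)\rho(y)\,dy,\qquad \phi(z)=\frac{c_\alpha}{|z|^{1+\alpha}} .
\end{equation}
The system is a hydrodynamic model for a Cucker--Smale flock with communication kernel $\phi$.

Smooth data $(\rho_0,u_0)$ with $\rho_0>0$ give rise to a unique smooth solution with positive density on a maximal interval $[0,T_*)$, see \cite[Theorem 2.1]{CTT} and \cite[Proposition 3.1]{CDS}. We say that this solution \emph{forms a shock} if $T_*<\infty$ although
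\begin{equation}\label{e:rho}
0<\rho_-\leq\rho(x,t)\leq\rho_+<\infty\qquad\text{on }\ \T\times[0,T_*).
\end{equation}
This is how solutions of the unforced equations typically break down \cite{Lax}. Whether alignment regularizes the Euler equations with pressure was asked, for bounded kernels, in \cite{CCTT}. For singular kernels the question becomes: \emph{for which $\alpha$ does the forcing \eqref{e:T} prevent shocks?}

\subsection{Examples}
Two simpler models suggest two different answers.

The first is the pressureless system, $p=0$. Shvydkoy and Tadmor \cite{ST1}, extending an observation made in \cite{CCTT} for bounded kernels, showed that the commutator structure makes
\begin{equation}\label{e:e}
e=u_x-\Lambda^\alpha\rho
\end{equation}
obey the same conservation law as $\rho$. This turns the mass equation into a parabolic one, and it led them to global regularity for $1\leq\alpha<2$. The range $0<\alpha<1$ was settled in the same sense in \cite{DKRT,ST3}, and recently for unidirectional flows in \cite{TX}. So no shocks form for any $\alpha$. The singular solutions of \cite{Tan,AC} start from data with vacuum.

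The second is the fractional Burgers equation $u_t+uu_x=-\Lambda^\alpha u$, obtained by freezing $\rho\equiv1$ in the velocity equation. It admits shocks exactly when $\alpha<1$, see \cite{KNS,ADV}.

For the full system, the main examples are the power laws
\begin{equation}\label{e:power}
p(\rho)=\kappa\rho^\gamma,\qquad \kappa>0,\quad\gamma\geq1 .
\end{equation}
The isothermal law $\gamma=1$ and the monatomic law $\gamma=3$ both arise from kinetic closures. The pressure destroys the conservation of $e$ as well as the maximum principle for $u$. Global solutions near constant states were obtained in \cite{CTT,BMTX,BTX}; see also \cite{CJ}. For large data, the closest result to ours is due to Constantin, Drivas and Shvydkoy \cite{CDS}. They built a hierarchy of entropies on the primitive of $e$, and proved that for power laws and $5/3<\alpha<2$ a solution stays smooth until vacuum forms. The analogous theorem for local viscosity is in \cite{CDNP}. We know of no published result that excludes shocks for large data when $\alpha\leq5/3$, or that produces one for any $\alpha$.

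\subsection{Shock or no shock. Statement of main results}
Our first theorem excludes shocks for all $\alpha>1$.

\begin{theorem}\label{t:sub}
Let $1<\alpha<2$ and let $p$ be any smooth pressure law with $p'>0$. Then no smooth solution of \eqref{e:main} forms a shock. That is, if $T_*<\infty$ then
\[
\sup_{\T\times[0,T_*)}\Big(\rho+\frac1\rho\Big)=\infty .
\]
\end{theorem}

Nothing is assumed about the velocity or the size of the data. For power laws and $\alpha>3/2$, the upper bound in \eqref{e:rho} follows from the lower one by the basic energy and entropy estimates \cite[Section 4.1]{CDS}. In that range vacuum is therefore the only possible singularity. For $\alpha<3/2$ these estimates are supercritical with respect to the scaling $(\rho,\ell^{\alpha-1}u)(\ell x,\ell^\alpha t)$ of the pressureless system, and we replace them with maximum principles.

At the endpoint $\alpha=1$ the pressure has the same order as the forcing. For the monatomic law it turns out to be a commutator of the form \eqref{e:T} itself.

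\begin{theorem}\label{t:crit}
Let $\alpha=1$ and $p(\rho)=\kappa\rho^3$ with $0<\kappa<1/12$. Then no smooth solution of \eqref{e:main} forms a shock.
\end{theorem}

Finally, shocks do form for all $\alpha<1$.

\begin{theorem}\label{t:super}
Let $0<\alpha<1$ and let $p$ be any of the laws \eqref{e:power}. For every $a_0\in(0,\frac12)$ there are smooth initial data for which $T_*<\infty$ and, for all $0\leq t<T_*$,
\[
\max_\T\big(|\rho-1|+|u|\big)\leq a_0,\qquad \min_\T u_x\leq-\frac{1}{(\gamma+1)(T_*-t)} .
\]
\end{theorem}

Since $\kappa$ is arbitrary, the global regularity of \cite{DKRT,ST3} is destroyed by an arbitrarily weak pressure. Our solutions are also planar solutions on $\T^d$, so global regularity fails for $\alpha<1$ in every dimension.

\begin{remark}
For the laws \eqref{e:power}, Theorems \ref{t:sub} and \ref{t:super} answer the question of shock formation for every $\alpha\neq1$. At $\alpha=1$ we treat only the laws of Theorem \ref{t:crit}. We do not claim global existence for $\alpha\geq1$: whether the density can vanish or blow up is a separate question, which is not addressed here.
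\end{remark}

Section \ref{s:scheme} sets up the scheme behind Theorems \ref{t:sub} and \ref{t:crit}. Its first two steps are carried out in sections \ref{s:velocity} and \ref{s:high}, and the two theorems are proved in sections \ref{s:sub} and \ref{s:crit}. Section \ref{s:super} contains the proof of Theorem \ref{t:super}.

\section{Propagation of regularity. A scheme based on the primitive of $e$}\label{s:scheme}

\subsection{Notation}
For periodic functions, $|\cdot|_q$ is the $L^q$-norm, $\|\cdot\|_s$ is the $\dot H^s$-seminorm, and $\delta_zf=f(\cdot+z)-f$. We use the classical Gagliardo--Nirenberg and Moser inequalities
\begin{align}
|f^{(j)}g^{(n-j)}|_2&\lesssim|f|_\infty|g^{(n)}|_2+|g|_\infty|f^{(n)}|_2, && 0\leq j\leq n,\label{e:prod}\\
\|F(f)\|_n&\lesssim\|f\|_n, && n\geq1,\label{e:comp}\\
|f^{(j)}|_\infty&\lesssim|f|_\infty^{1-\theta}\|f\|_n^\theta,\quad\theta=\tfrac{j}{n-1/2}, && 0\leq j<n.\label{e:GN}
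\end{align}
In \eqref{e:comp}, $f$ takes values in a fixed compact interval on which $F$ is smooth.

In sections \ref{s:scheme}--\ref{s:crit} we let $1\leq\alpha<2$ and assume, for contradiction, that $T_*<\infty$ and \eqref{e:rho} holds. Constants may depend on $\alpha$, $p$, $\rho_\pm$, $T_*$, the initial data and the number of derivatives involved, but they are uniform on $[0,T_*)$. It suffices to bound all Sobolev norms of $(\rho,u)$ on $[0,T_*)$. The solution then has a smooth limit with positive density at $T_*$, and it can be continued.

\subsection{The primitive of $e$}
Let $K=\p_x^{-1}\Lambda^\alpha$ be the multiplier with symbol $-i\operatorname{sgn}(\xi)|\xi|^{\alpha-1}$, and let $D_t=\p_t+u\p_x$. The key observation of \cite{ST1}, in integrated form, is that the forcing is a material derivative. Indeed, by the mass equation,
\begin{equation}\label{e:key}
D_t(K\rho)=-\Lambda^\alpha(\rho u)+u\Lambda^\alpha\rho=\aT(\rho,u).
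\end{equation}
Hence the primitive of \eqref{e:e} is driven by the pressure alone:
\begin{equation}\label{e:w}
w:=u-K\rho,\qquad D_tw=-\frac{p'(\rho)}{\rho}\rho_x .
\end{equation}
This variable, a nonlocal analogue of the effective velocity of Bresch and Desjardins \cite{BD}, is also the starting point of \cite{CDS}. Since $\Lambda^{2-\alpha}K=-\p_x$, we have
\begin{equation}\label{e:rhox}
\rho_x=\Lambda^{2-\alpha}(w-u),
\end{equation}
and \eqref{e:w} becomes
\begin{equation}\label{e:wpar}
D_tw+\frac{p'(\rho)}{\rho}\Lambda^{2-\alpha}w=\frac{p'(\rho)}{\rho}\Lambda^{2-\alpha}u .
\end{equation}
Thus the pressure acts on $w$ as a \emph{diffusion} of order $2-\alpha$, with a source that involves $u$.

\subsection{Mass coordinates}
Define $X(m,t)$ by $\int_0^{X(m,0)}\rho_0\,dx=m$ and $X_t=u(X,t)$. Then $v:=X_m=1/\rho$. We keep the letters $u,w$ for the same quantities as functions of $(m,t)$. They are periodic in $m$, with period $\int_\T\rho_0\,dx$. By \eqref{e:rho}, $|f_m|_\infty\sim|f_x|_\infty$ for any $f$.

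In these coordinates the operator $f\mapsto\aT(\rho,f)$ reads
\[
\aA f(m)=p.v.\int_\R\phi(z)a_z(m)\,\delta_zf(m)\,dz,\qquad a_z(m)=\Big(\int_0^1v(m+\theta z)\,d\theta\Big)^{-1-\alpha}\sim1 .
\]
Its kernel $\phi(z)a_z(m)=\phi(X(m+z)-X(m))$ is symmetric in the two points, so
\begin{equation}\label{e:form}
-\int g\,\aA f\,dm=\aE(f,g):=\frac12\iint\phi(z)a_z\,\delta_zf\,\delta_zg\,dz\,dm,\qquad\aE(f,f)\sim\|f\|_{\alpha/2}^2 .
\end{equation}
Put $P(v)=p(1/v)$ and $b=-P'(v)\sim1$. The system \eqref{e:main} becomes
\begin{equation}\label{e:uv}
v_t=u_m,\qquad u_t=-P(v)_m+\aA u .
\end{equation}
Since $u_m-w_m=\rho^{-1}\Lambda^\alpha\rho=\aT(\rho,1/\rho)$, equation \eqref{e:w} gives a second form, in which the dissipation has moved to the mass equation:
\begin{equation}\label{e:wv}
v_t=w_m+\aA v,\qquad w_t=-P(v)_m=bv_m .
\end{equation}

\subsection{The scheme --- control by a single frequency}
Fix $t_1<T_*$ and set
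\begin{equation}\label{e:k}
k:=1+\sup_{0\leq t\leq t_1}\big(|v_m|_\infty+|u_m|_\infty^{1/\alpha}\big).
\end{equation}
We bound $k$ independently of $t_1$ in three steps.

\medskip\noindent
$\bullet$ Step \#1 (\emph{Pointwise bound on the velocity}). For $\alpha>1$ we use \eqref{e:uv} to show that $|u|_\infty\lesssim1$. The point is that the evolution generated by $\aA$ obeys a maximum principle not only for its solutions but also for their primitives.

\medskip\noindent
$\bullet$ Step \#2 (\emph{Higher derivatives}). We use \eqref{e:wv} to show that the $H^n$-norm of the solution is $O(k^{n+2})$. As the loss $k^2$ is the same for all $n$, each derivative costs only $k^{1+\e}$ in $L^\infty$.

\medskip\noindent
$\bullet$ Step \#3 (\emph{A gain through $w$}). The maximum principle for \eqref{e:wpar} then gives $k\lesssim k^\theta$ with $\theta<1$. For $\alpha=1$, both Step \#1 and this gain come instead from H\"older estimates for two variants of $w$.

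\section{Bounded velocity, $1<\alpha<2$}\label{s:velocity}

On compact subintervals of $[0,T_*)$, the equation $f_t=\aA f$ is linear and parabolic with smooth coefficients. Let $S(t,s)$ be its solution operator on smooth periodic functions. By the maximum principle it is a contraction in $L^\infty$. The next lemma uses no information on the density beyond \eqref{e:rho}.

\begin{lemma}\label{l:S}
Let $1<\alpha<2$. For every smooth periodic $\psi_0$ and $0\leq s<t<T_*$,
\[
|S(t,s)\p_m\psi_0|_\infty\lesssim(t-s)^{-1/\alpha}|\psi_0|_\infty .
\]
\end{lemma}

\begin{proof}
Let $f(t)=S(t,s)\p_m\psi_0$. For $y<z$ put $\Phi(y,z)=\phi(X(z)-X(y))$, and define the stress
\[
\sigma(m)=\iint_{y<m<z}\Phi(y,z)\big(f(z)-f(y)\big)\,dy\,dz .
\]
The integral converges absolutely, because $\int_0^\infty h^{-\alpha}\min(1,h)\,dh<\infty$ for $1<\alpha<2$. For an interval $I=(m_1,m_2)$,
\[
\sigma(m_2)-\sigma(m_1)=\int_I\int_{\R\setminus I}\phi(X(z)-X(y))\big(f(z)-f(y)\big)\,dz\,dy=\int_I\aA f\,dm,
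\]
since the contribution of $I\times I$ vanishes by antisymmetry. So $\sigma_m=\aA f$, and the periodic function $\psi(t)=\psi_0+\int_s^t\sigma\,dt'$ satisfies $\psi_m=f$ and $\psi_t=\sigma$.

Let $m$ be a maximum point of $\psi(\cdot,t)$. Then $f(m)=0$, so the terms with $f(z)$ and $f(y)$ in $\sigma(m)$ converge separately. The kernel $\Phi$ decreases in $z$ and increases in $y$. Integration by parts therefore gives, for fixed $y<m$ and fixed $z>m$ respectively,
\begin{align*}
\int_m^\infty\Phi(y,z)f(z)\,dz&=-\int_m^\infty\p_z\Phi(y,z)\big(\psi(z)-\psi(m)\big)\,dz\leq0,\\
-\int_{-\infty}^m\Phi(y,z)f(y)\,dy&=\int_{-\infty}^m\p_y\Phi(y,z)\big(\psi(y)-\psi(m)\big)\,dy\leq0 .
\end{align*}
Hence $\psi_t\leq0$ at a maximum, and likewise $\psi_t\geq0$ at a minimum. It follows that
\begin{equation}\label{e:psi}
|\psi(t)|_\infty\leq|\psi_0|_\infty .
\end{equation}

We now argue as in the nonlinear maximum principle of Constantin and Vicol \cite{CV}. Let $A(t)=|f(t)|_\infty>0$ be attained at $m$, say $f(m)=A$. For any $\ell>0$, \eqref{e:psi} yields
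\[
-\aA f(m)\gtrsim\ell^{-1-\alpha}\int_{-\ell}^\ell\big(A-f(m+z)\big)\,dz\geq2\ell^{-1-\alpha}\big(\ell A-|\psi_0|_\infty\big).
\]
The choice $\ell=2|\psi_0|_\infty/A$ gives $\dot A\leq-cA^{1+\alpha}|\psi_0|_\infty^{-\alpha}$ for almost every $t$. Integrating this inequality proves the lemma.
\end{proof}

We apply Duhamel's formula to \eqref{e:uv}. Since $P(v)$ is bounded and $\alpha>1$,
\begin{equation}\label{e:ubound}
|u(t)|_\infty\leq|u_0|_\infty+C\int_0^t(t-s)^{-1/\alpha}|P(v(s))|_\infty\,ds\lesssim1 .
\end{equation}
This completes Step \#1.

\section{Control of higher derivatives, $1\leq\alpha<2$}\label{s:high}

\begin{lemma}\label{l:high}
Let $1\leq\alpha<2$ and let $k$ be given by \eqref{e:k}. For every integer $n\geq2$,
\[
\|v\|_n+\|w\|_n+\|u\|_n\leq C_nk^{n+2}\qquad\text{on }[0,t_1].
\]
\end{lemma}

\begin{proof}
Put $D=\|v\|_{n+\alpha/2}^2$ and $\aD=D+k^{2n+\alpha}$. Since $|v|_2\lesssim1$, interpolation and Young's inequality give
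\begin{equation}\label{e:interp}
k^{2n+\alpha-2s}\|v\|_s^2\leq\e D+C_\e k^{2n+\alpha},\qquad0\leq s<n+\alpha/2,\quad\e>0 .
\end{equation}

\emph{The commutator.} Let $l\geq1$. Moving $l$ derivatives in \eqref{e:form}, we find
\[
-\int g\,\p_m^l\aA v\,dm=\aE(v^{(l)},g)+\frac12\iint\phi(z)R_z\,\delta_zg\,dz\,dm,\qquad R_z=\sum_{j=1}^l\binom lja_z^{(j)}\delta_zv^{(l-j)} .
\]
Uniformly in $z$, we have $|a_z'|_\infty\lesssim k$ and, by \eqref{e:comp}, $\|a_z\|_l\lesssim\|v\|_l$. Inequality \eqref{e:prod} for the pair $a_z$, $\delta_zv$ gives $|R_z|_2\lesssim\|v\|_l$. For the pair $a_z'$, $\delta_zv=z\int_0^1v_m(\cdot+\theta z)\,d\theta$, with $l-1$ derivatives, it gives $|R_z|_2\lesssim k|z|\,\|v\|_l$. Since $\int\phi(z)\min(1,k|z|)^2dz\sim k^\alpha$, we conclude that
\begin{equation}\label{e:comm}
\Big|\int g\,\p_m^l\aA v\,dm+\aE(v^{(l)},g)\Big|\lesssim k^{\alpha/2}\|v\|_l\|g\|_{\alpha/2}.
\end{equation}
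By duality, $\|\aA v\|_{l-\alpha/2}\lesssim\|v\|_{l+\alpha/2}+k^{\alpha/2}\|v\|_l$. Taking $l=n$ and $l=n-1$ and using \eqref{e:interp}, we get $\|\aA v\|^2_{n-\alpha/2}\lesssim\aD$ and $\|\aA v\|^2_{n-1-\alpha/2}\lesssim k^{-2}\aD$. Interpolation between the two yields
\begin{equation}\label{e:Av}
\|\aA v\|_{n-1}^2\lesssim k^{\alpha-2}\aD .
\end{equation}

\emph{The energy.} Let
\[
E=\int\big(|w^{(n)}|^2+b|v^{(n)}|^2\big)\,dm ,
\]
a Lagrangian version of the $n$-th entropy of \cite{CDS}. By \eqref{e:wv},
\[
\frac12\dot E=\int w^{(n)}\big[\p_m^n(bv_m)-(bv^{(n)})_m\big]\,dm+\frac12\int b_t|v^{(n)}|^2dm+\int bv^{(n)}\p_m^n\aA v\,dm .
\]
The bracket is a linear combination of the products $b^{(j)}v^{(n+1-j)}$, $1\leq j\leq n$. By \eqref{e:prod} for the pair $b_m,v_m$, its $L^2$-norm is $O(k\|v\|_n)$. Next, $|b_t|\lesssim|u_m|\leq k^\alpha$. For the last term we write
\[
\delta_z(bv^{(n)})=b(\cdot+z)\,\delta_zv^{(n)}+v^{(n)}\delta_zb,\qquad|\delta_zb|\lesssim\min(1,k|z|).
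\]
This shows that
\[
\aE(v^{(n)},bv^{(n)})\geq cD-Ck^{\alpha/2}\|v\|_nD^{1/2},\qquad\|bv^{(n)}\|_{\alpha/2}\lesssim D^{1/2}+k^{\alpha/2}\|v\|_n .
\]
Together with \eqref{e:comm} and Young's inequality, these bounds give
\begin{equation}\label{e:E}
\dot E\leq-c_1D+\eta k^{2-\alpha}\|w\|_n^2+C_\eta k^\alpha\|v\|_n^2
\end{equation}
for any $\eta\in(0,1)$, with $c_1>0$ independent of $\eta$.

\emph{The cross term.} We recover dissipation for $w$ from a cross term, a standard device for partially dissipative systems (compare \cite{CTT}). Let $I=\int w^{(n)}v^{(n-1)}dm$. By \eqref{e:wv}, \eqref{e:comp} and \eqref{e:Av},
\[
\dot I=\|w\|_n^2+\int w^{(n)}\p_m^{n-1}\aA v\,dm+\int v^{(n)}\p_m^nP(v)\,dm\geq\frac12\|w\|_n^2-Ck^{\alpha-2}\aD-C\|v\|_n^2 .
\]
We combine this with \eqref{e:E}, noting that $k^{2-\alpha}\leq k\leq k^\alpha$:
\[
\frac d{dt}\big(E-2\eta k^{2-\alpha}I\big)\leq-c_1D+C\eta\aD+C_\eta k^\alpha\|v\|_n^2 .
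\]
Moreover, $k^{2-\alpha}|I|\leq k\|w\|_n\|v\|_{n-1}\lesssim E+k^{2n}$ by interpolation. Fix $\eta$ so small that $C\eta\leq c_1/2$ and $2\eta k^{2-\alpha}|I|\leq\frac12(E+k^{2n})$. By \eqref{e:interp} with $s=n$, the right-hand side above is at most $Ck^{2n+\alpha}$. Integration in time gives $E\lesssim k^{2n+\alpha}$, so
\[
\|v\|_n+\|w\|_n\lesssim k^{n+1}\qquad\text{for every }n\geq2 .
\]
Finally, $u_m=w_m+\aA v$ and \eqref{e:Av} give $\|u\|_n\lesssim\|w\|_n+\|v\|_{n+1}+k^{n+1}\lesssim k^{n+2}$.
\end{proof}

Taking $n$ large in \eqref{e:GN}, we obtain for $f\in\{u,v,w\}$ and every $\e>0$
\begin{equation}\label{e:cost}
|f_m|_\infty\leq C_\e(1+|f|_\infty)k^{1+\e},\qquad|f_{mm}|_\infty\leq C_\e(1+|f|_\infty)k^{2+\e}\qquad\text{on }[0,t_1].
\end{equation}
Since $\p_x=v^{-1}\p_m$, Lemma \ref{l:high} also reduces Theorems \ref{t:sub} and \ref{t:crit} to a bound on $k$ that is independent of $t_1$.

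\section{Absence of shocks: general pressure, $1<\alpha<2$}\label{s:sub}

In this section we prove Theorem \ref{t:sub}. We return to the variable $x$. Since $\alpha(2-\alpha)=1-(\alpha-1)^2<1$, we can fix $\e>0$ such that
\[
\theta:=(1+\e)\max\{\alpha(2-\alpha),1/\alpha\}<1 .
\]
Set
\[
Q=k^{(1+\e)(2-\alpha)},\qquad W=1+\max_{\T\times[0,t_1]}|w| .
\]
Splitting the integral that defines $\Lambda^{2-\alpha}$ at the scale $|f|_\infty/|f_x|_\infty$ gives $|\Lambda^{2-\alpha}f|_\infty\lesssim|f|_\infty^{\alpha-1}|f_x|_\infty^{2-\alpha}$. Hence \eqref{e:ubound}, \eqref{e:cost} and \eqref{e:rhox} imply that on $[0,t_1]$
\begin{equation}\label{e:three}
|u_x|_\infty\lesssim k^{1+\e},\qquad|\Lambda^{2-\alpha}u|_\infty\lesssim Q,\qquad|\rho_x|_\infty\lesssim WQ .
\end{equation}

We claim that
\begin{equation}\label{e:W}
W\lesssim Q^{\alpha-1}.
\end{equation}
Let $|w|$ attain its maximum over $\T\times[0,t_1]$ at $(x_0,t_0)$. If $t_0=0$ the claim is clear. Otherwise, suppose that $w(x_0,t_0)>0$; the other sign is treated in the same way. Then $D_tw\geq0$ at this point, and \eqref{e:wpar} gives, at time $t_0$,
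\[
\Lambda^{2-\alpha}w(x_0)\leq\Lambda^{2-\alpha}u(x_0)\lesssim Q .
\]
Let $\chi$ be a smooth probability density supported in $[-1,1]$, and let $\chi_\ell=\ell^{-1}\chi(\cdot/\ell)$. Since $x_0$ is a maximum point,
\[
\Lambda^{2-\alpha}w(x_0)=c_{2-\alpha}\int_\R\frac{w(x_0)-w(x_0-z)}{|z|^{3-\alpha}}\,dz\gtrsim\ell^{\alpha-2}\big(w(x_0)-\chi_\ell*w(x_0)\big).
\]
On the line, $K$ is convolution with a multiple of $p.v.\operatorname{sgn}(z)|z|^{-\alpha}$. So $K\chi$ is smooth and decays like $|z|^{-\alpha}$, and $K\chi_\ell$ has $L^1(\R)$-norm $C\ell^{1-\alpha}$. Consequently
\[
|\chi_\ell*w|\leq|u|_\infty+|(K\chi_\ell)*\rho|\lesssim1+\ell^{1-\alpha}.
\]
The last three displays give $W\lesssim1+\ell^{1-\alpha}+\ell^{2-\alpha}Q$, and the choice $\ell=1/Q$ proves \eqref{e:W}.

Inserting \eqref{e:W} in \eqref{e:three}, we find $|\rho_x|_\infty\lesssim Q^\alpha\leq k^\theta$. Also $|u_x|_\infty^{1/\alpha}\lesssim k^\theta$. By the definition \eqref{e:k} this says that $k\lesssim k^\theta$. So $k$ is bounded independently of $t_1$, and Theorem \ref{t:sub} is proved. \qed

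\section{Absence of shocks: monatomic pressure, $\alpha=1$}\label{s:crit}

In this section we prove Theorem \ref{t:crit}. Now $K=H$ is the Hilbert transform and $\Lambda=\p_xH$. With $\bar\rho$ the mean of $\rho$, the Cotlar--Tricomi identity reads $2H(\rho H\rho)=(H\rho)^2-\rho^2+\bar\rho^2$. Its derivative is
\begin{equation}\label{e:cotlar}
\aT(\rho,H\rho)=H\rho\,\Lambda\rho-\Lambda(\rho H\rho)=\rho\rho_x .
\end{equation}
So the pressure force $p(\rho)_x/\rho=3\kappa\rho\rho_x$ is itself a commutator. Let
\[
\theta_\pm=\tfrac12\big(1\pm\sqrt{1-12\kappa}\big),\qquad w_\pm=u-\theta_\mp H\rho .
\]
The numbers $\theta_\pm$ are positive and distinct, with sum $1$ and product $3\kappa$. By \eqref{e:key} and \eqref{e:cotlar},
\[
D_tw_\pm=(1-\theta_\mp)\aT(\rho,u)-\theta_+\theta_-\aT(\rho,H\rho)=\theta_\pm\aT(\rho,w_\pm).
\]
In mass coordinates the system thus takes the diagonal form
\begin{equation}\label{e:diag}
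\p_tw_\pm=\theta_\pm\aA w_\pm .
\end{equation}
At $\kappa=0$ the pair $(w_+,w_-)$ reduces to $(u,w)$. A similar pair of effective velocities is known for the Navier--Stokes--Korteweg equations, where it absorbs the capillary force \cite{BH}.

By the maximum principle, $w_\pm$ are bounded. We now use the nonlocal De Giorgi--Nash--Moser estimate \cite{CCV,FK} in the following form, which is contained in the linear case of \cite[Theorem 1.1]{Liao}. \emph{Let $f$ be a bounded smooth solution of
\[
f_t(m)=p.v.\int_\R\aK(t,m,m')\big(f(m')-f(m)\big)\,dm'\qquad\text{on }\R\times[0,T),
\]
where $\aK$ is measurable, symmetric in $m,m'$, and $A^{-1}\leq|m-m'|^2\aK\leq A$. Then there is $\beta=\beta(A)\in(0,1)$ such that $|f(t)|_{C^\beta}\leq C(A,T)\sup|f|$ for $T/2\leq t<T$.}

By \eqref{e:rho} this applies to \eqref{e:diag}, so $w_\pm$ are bounded in $C^\beta$ on $[0,T_*)$. The same is true of their linear combinations $u$ and $H\rho$. The maps $X(\cdot,t)$ are uniformly bi-Lipschitz and $H$ is bounded on $C^\beta(\T)$. Hence $\rho=\bar\rho-H(H\rho)$ and $v$ are bounded in $C^\beta$ as well. For $f\in\{u,v\}$, interpolation with \eqref{e:cost}, for $\e=\beta$, gives
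\[
|f_m|_\infty\lesssim|f|_{C^\beta}^{\frac1{2-\beta}}|f_{mm}|_\infty^{\frac{1-\beta}{2-\beta}}\lesssim k^\theta,\qquad\theta=\frac{(2+\beta)(1-\beta)}{2-\beta}<1 .
\]
Again $k\lesssim k^\theta$, and Theorem \ref{t:crit} is proved. \qed

\section{Formation of shocks: $0<\alpha<1$}\label{s:super}

In this section we prove Theorem \ref{t:super}. We follow a strategy used by Oh and Pasqualotto \cite{OP} for scalar perturbations of the Burgers equation. A compression wave whose slope has a minimum of high order $N$ steepens on the length scale $(T_*-t)^{1+1/N}$. On that scale a forcing of order $\alpha<N/(N+1)$ is integrable in time. Such a wave is unstable, and the data are selected by a topological argument. Here we must also control a second family of waves and a forcing that depends on the density. We do so along characteristics, without self-similar variables.

\subsection{Riemann invariants and an energy inequality}
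Replace $\aT$ by $\nu\aT$ in \eqref{e:main}. If $(\rho,u)$ solves this system with $\nu=R^{\alpha-1}$ for an integer $R\geq1$, then $(\rho,u)(Rx,Rt)$ solves \eqref{e:main}. The bounds in Theorem \ref{t:super} are invariant under this rescaling. So it suffices to obtain them, with $T_*=1$, for all sufficiently small $\nu>0$.

Let $\vartheta=(\gamma-1)/2\geq0$, let $c=\sqrt{p'(\rho)}=c_0\rho^\vartheta$ be the sound speed, and let $g=\int_1^\rho c(\varrho)\,d\varrho/\varrho$. Then $c=c_0+\vartheta g$. The Riemann invariants $r=u+g$ and $s=u-g$ satisfy
\begin{equation}\label{e:rs}
r_t+\lambda r_x=\nu\aT,\qquad s_t+\mu s_x=\nu\aT,
\end{equation}
where $\aT=\aT(\rho,u)$ and
\[
\lambda=u+c=c_0+\tfrac{1+\vartheta}2r+\tfrac{1-\vartheta}2s,\qquad\mu=u-c=-c_0+\tfrac{1-\vartheta}2r+\tfrac{1+\vartheta}2s .
\]
We record three consequences:
\begin{gather}
\lambda_t+\lambda\lambda_x=f:=\nu\aT+(1-\vartheta)cs_x,\label{e:lambda}\\
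|\mu_x|=\big|\tfrac{1-\vartheta}{1+\vartheta}\lambda_x+\tfrac{2\vartheta}{1+\vartheta}s_x\big|\leq|\lambda_x|+2|s_x|,\label{e:mu}\\
(\p_t+\mu\p_x)\big(\rho^{\frac{\vartheta-1}2}s_x\big)=\rho^{\frac{\vartheta-1}2}\big(\nu\aT_x-\tfrac{1+\vartheta}2s_x^2\big).\label{e:lax}
\end{gather}
The weight in \eqref{e:lax} is Lax's integrating factor \cite{Lax}; the identity follows from $(\p_t+\mu\p_x)\log\rho=-r_x$. Write $U=(r,s)$, and fix $a>0$ so small that $|U|\leq a$ implies $|\rho-1|+|u|\leq a_0$.

\begin{lemma}\label{l:energy}
Let $n\geq3$ and $Y=(\|r\|_n^2+\|s\|_n^2)^{1/2}$. As long as $|U|_\infty\leq a$,
\[
\dot Y\leq\Big(n\max\{|\lambda_x|_\infty,|\mu_x|_\infty\}+(C_0+\nu C_n)|U_x|_\infty\Big)Y+C_n|U_{xx}|_\infty Y^{1-1/n},
\]
where $C_0$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Differentiate \eqref{e:rs} $n$ times and test with $U^{(n)}$. We have
\[
\int r^{(n)}\p_x^n(\lambda r_x)=\big(n-\tfrac12\big)\int\lambda_x|r^{(n)}|^2+\int r_x\lambda^{(n)}r^{(n)}+\sum_{j=2}^{n-1}\binom nj\int\lambda^{(j)}r^{(n+1-j)}r^{(n)} .
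\]
Since $\lambda$ is affine in $U$, the middle term is $O(|U_x|_\infty Y^2)$ uniformly in $n$. By \eqref{e:prod} for the pair $\lambda_{xx},r_{xx}$, the sum is at most $C_n|U_{xx}|_\infty\|U\|_{n-1}Y$, and $\|U\|_{n-1}\lesssim Y^{1-1/n}$. The same bounds hold for $s$.

The forcing contributes $2\nu\sum_j\binom nj\int u^{(n)}\aT(\rho^{(j)},u^{(n-j)})$. For $j\geq1$, \eqref{e:prod} for translates of $\rho_x$ and $u_x$ gives
\[
|\rho^{(j)}(\cdot+z)\,\delta_zu^{(n-j)}|_2\leq C_n\min(1,|z|)\,|U_x|_\infty Y,
\]
which is integrable against $\phi(z)$ because $\alpha<1$. For $j=0$ and $h=u^{(n)}$, we have $h\aT(\rho,h)\leq\frac12\aT(\rho,h^2)$ pointwise, and $\int\aT(\rho,h^2)=\int h^2\Lambda^\alpha\rho\lesssim|\rho_x|_\infty Y^2$.
\end{proof}

In particular, a solution stays smooth as long as $|U|_\infty\leq a$ and $U$ is bounded in $C^2$. The same computation for the difference of two solutions gives Lipschitz dependence on the data in $L^2$. By interpolation, the dependence is continuous in $C^\infty$ on compact subintervals of the interval of existence.

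\subsection{The data and the trapping condition}
Put $\delta=(1-\alpha)/5$, fix an even integer $N>1/\delta$, and write
\[
\omega=1+1/N,\qquad\tau=1-t .
\]
For small $\ell\in(0,\frac12)$, choose a smooth periodic function $\bar\lambda$ with $\bar\lambda(0)=c_0$ and
\[
\bar\lambda'(\xi)=-1+(\xi/\ell)^N\ \text{ for }|\xi|\leq\ell,\qquad0\leq\bar\lambda'(\xi)\leq\tfrac12\ \text{ for }\ell\leq|\xi|\leq\pi .
\]
Then $|\bar\lambda-c_0|\leq\ell$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $y=(y_0,\dots,y_{N-1})$ in the cube $\mathcal Q=[-\eta,\eta]^N$, we take the data
\[
s_0=0,\qquad\lambda_0(\xi)=\bar\lambda(\xi)+\chi(\xi)\sum_{j=0}^{N-1}y_j\frac{\xi^{j+1}}{(j+1)!},\qquad|\xi|\leq\pi .
\]
We fix $\ell$ so that $|U_0|_\infty\leq a/2$ for all small $\eta$.

Let $x(\xi,t)$ be the characteristic $\dot x=\lambda(x,t)$, $x(\xi,0)=\xi$, and set
\[
F(\xi,t)=f(x(\xi,t),t),\qquad J=x_\xi,\qquad G=J+\tau\dot J .
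\]
Thus $G$ is the linear extrapolation of the Jacobian to time $1$. By \eqref{e:lambda}, $\ddot x=F$, and so
\begin{equation}\label{e:JG}
\ddot J=F_\xi,\qquad\dot G=\tau F_\xi,\qquad G(\xi,0)=1+\lambda_0'(\xi),\qquad1+\tau\lambda_x=G/J .
\end{equation}
The unstable modes are
\[
y_j(t)=\tau^{j/N-1}\,\p_\xi^jG(0,t),\qquad0\leq j<N,
\]
and $y_j(0)=y_j$. We call a solution \emph{trapped} on $[0,t_1]$, $t_1<1$, if it is smooth there and $y(t)\in\mathcal Q$ for $0\leq t\leq t_1$.

\begin{lemma}\label{l:boot}
There are $\eta$, $n$, $M$ such that, for all sufficiently small $\nu$, a solution trapped on $[0,t_1]$ satisfies on that interval
\begin{gather}
|U|_\infty\leq a,\qquad Y\leq M\tau^{-n\omega},\label{e:boot}\\
u_x(x(0,t),t)\leq-\frac1{(\gamma+1)\tau},\qquad\Big|\tau\dot y_j-\Big(1-\frac jN\Big)y_j\Big|\leq\frac\eta{2N},\quad0\leq j<N.\label{e:out}
\end{gather}
\end{lemma}

The proof occupies the next three subsections. We choose, in this order, $\eta$ small, $n$ large, $M$ large and $\nu$ small. Constants $C$ are independent of all four, and $C_n$ is independent of $M$ and $\nu$. The letter $\e$ stands for any quantity bounded by $C_{n,M}\sqrt\nu$. By continuity in time, it suffices to assume \eqref{e:boot}, improve both of its bounds, and derive \eqref{e:out}.

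\subsection{Control of the forcing and of the second family}
Let $L=\tau^{-\omega n/(n-1/2)}$. By \eqref{e:boot} and \eqref{e:GN}, $|\p_x^jU|_\infty\leq C_{n,M}L^j$ for $j\leq n-1$. The same then holds for $\rho$, $u$ and $c$. Leibniz' rule in \eqref{e:T} gives
\[
|\p_x^j\aT|_\infty\leq C_{n,M}L^j\int_\R\phi(z)\min(1,L|z|)\,dz\leq C_{n,M}L^{j+\alpha},\qquad j\leq n-2 .
\]
Since $\omega<1+\delta$, we have $L\leq\tau^{-1-\delta}$ for large $n$. As $\alpha=1-5\delta$, it follows that
\[
|\aT|_\infty\leq C_{n,M}\tau^{-1+3\delta},\qquad|\aT_x|_\infty\leq C_{n,M}\tau^{-2+3\delta}.
\]
The first bound is integrable in time, so \eqref{e:rs} gives $|U|_\infty\leq a/2+\e\leq3a/4$. This improves the first half of \eqref{e:boot}.

As long as $|s_x|_\infty\leq\sqrt\nu\,\tau^{-1+3\delta}$, the right-hand side of \eqref{e:lax} is at most $C_{n,M}\nu\tau^{-2+3\delta}$ in absolute value. Since $s_0=0$, integration gives $|s_x|_\infty\leq C_{n,M}\nu\tau^{-1+3\delta}$. For small $\nu$ this is a stronger bound, so it holds throughout. Thus both $h=f$ and $h=s_x$ satisfy
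\[
|h|_\infty\leq C_{n,M}\nu\tau^{-1+3\delta},\qquad|\p_x^{n-2}h|_\infty\leq C_{n,M}L^{n-1}.
\]
We interpolate by the Landau--Kolmogorov inequality $|\p_x^jh|_\infty\leq C_n|h|_\infty^{1-\theta}|\p_x^{n-2}h|_\infty^\theta$, where $\theta=j/(n-2)$. If $n$ is large, then $\theta\leq\frac12$ and $L^{(n-1)\theta}\leq\tau^{-j\omega-\delta}$ for all $j\leq N+1$. Therefore
\begin{equation}\label{e:f}
|\p_x^jf|_\infty+|\p_x^js_x|_\infty\leq\e\,\tau^{-1+2\delta-j\omega},\qquad0\leq j\leq N+1 .
\end{equation}

\subsection{Control of $\lambda_x$ and $\lambda_{xx}$}
We begin with the \emph{core} $|\xi|\leq\ell\tau^{1/N}$. It shrinks in time, so a label in the core has been there since $t=0$. Let
\[
\bar G=(\xi/\ell)^N,\qquad\bar J=\tau+t\bar G
\]
be the values of $G$ and $J$ for $f=0$ and $y=0$. We claim that in the core
\begin{equation}\label{e:core}
|\p_\xi^j(G-\bar G)|+|\p_\xi^j(J-\bar J)|\leq C(\eta+\e)\tau^{1-j/N},\qquad0\leq j\leq N .
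\end{equation}

Since $J=\bar J$ at $t=0$ and $\eta+\e$ is small, continuity allows us to assume that $|\p_\xi^j(J-\bar J)|\leq\tau^{1-j/N}$ in the core for $j\leq N$. Then $|\p_\xi^ix|\leq C\tau^{\omega-i/N}$ for $1\leq i\leq N+1$. By the chain rule, $\p_\xi^{j+1}F$ is a sum of terms $\p_x^lf\cdot\p_\xi^{i_1}x\cdots\p_\xi^{i_l}x$ with $i_1+\dots+i_l=j+1$. Hence \eqref{e:f} and $1/N<\delta$ give
\begin{equation}\label{e:F}
|\p_\xi^{j+1}F|\leq\e\,\tau^{-1+\delta-j/N},\qquad0\leq j\leq N .
\end{equation}
Take $j=N$ and integrate $\dot G=\tau F_\xi$ in time. Since $\p_\xi^N(G-\bar G)=0$ initially, we get $|\p_\xi^N(G-\bar G)|\leq\e$. The trapping condition says that $|\p_\xi^j(G-\bar G)(0,t)|\leq\eta\tau^{1-j/N}$ for $j<N$. Taylor's formula at $\xi=0$ now gives the bound on $G-\bar G$ in \eqref{e:core}. Next, integrating $\ddot J=F_\xi$ gives $|\p_\xi^j\p_t(J-\bar J)|\leq C\eta+\e\tau^{-j/N}$. Since $J-\bar J=G-\bar G-\tau\p_t(J-\bar J)$, the claim follows.

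In the core we have $0\leq\bar G\leq\tau\leq\bar J\leq2\tau$. So \eqref{e:JG} and \eqref{e:core} yield
\begin{equation}\label{e:in}
\big|\tau\lambda_x+1-\bar G/\bar J\big|\leq C(\eta+\e),\qquad|\lambda_{xx}|=\frac{|\p_\xi(G/J)|}{\tau J}\leq C\tau^{-1-\omega}.
\end{equation}
We fix $\eta$ so small that the first right-hand side is at most $\frac1{4N}<\frac1{10}$ for small $\nu$. Then $|\tau\lambda_x|\leq1+\frac1{4N}$ in the core. On its boundary $\bar G/\bar J=1/(1+t)\in[\frac12,1]$, and so $|\tau\lambda_x|<\frac35$ there.

We can now verify \eqref{e:out}. At $\xi=0$, \eqref{e:in} gives $\tau\lambda_x\leq-\frac9{10}$. The first bound follows, because $\frac{\gamma+1}2u_x=\lambda_x+\vartheta s_x$ and $|\tau s_x|\leq\e$. The second follows from \eqref{e:F} and the identity
\[
\tau\dot y_j-(1-j/N)y_j=\tau^{1+j/N}\p_\xi^{j+1}F(0,t).
\]

Outside the core we use the equations for $A=\tau\lambda_x$ and $B=\tau^{1+\omega}\lambda_{xx}$ along characteristics:
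\[
\tau\dot A=-A-A^2+\tau^2f_x,\qquad\tau\dot B=-(1+\omega+3A)B+\tau^{2+\omega}f_{xx}.
\]
By \eqref{e:f}, both source terms are bounded by $\e\tau^{1+2\delta-\omega}\leq\e$. A characteristic outside the core either started there or crossed the boundary of the core. In both cases $|A|<\frac35$ and $|B|\leq C$ at that moment. The function $-A-A^2$ equals $\frac6{25}$ at $A=-\frac35$ and $-\frac{24}{25}$ at $A=\frac35$, so the bound $|A|\leq\frac35$ persists. Then $1+\omega+3A\geq\frac15$, and the bound $|B|\leq C$ persists too.

Combining the two regions with \eqref{e:mu} and \eqref{e:f}, we obtain
\begin{equation}\label{e:slopes}
\max\{|\lambda_x|_\infty,|\mu_x|_\infty\}\leq\Big(1+\frac1{2N}\Big)\frac1\tau,\qquad|U_x|_\infty\leq\frac C\tau,\qquad|U_{xx}|_\infty\leq\frac C{\tau^{1+\omega}} .
\end{equation}

\subsection{Control of the top norm}
Let $Z=\tau^{n\omega}Y$. If $\nu C_n\leq1$, Lemma \ref{l:energy} and \eqref{e:slopes} give
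\[
\tau\dot Z\leq\Big(C-\frac n{2N}\Big)Z+C_nZ^{1-1/n}.
\]
We take $n$ so large that the bracket is at most $-1$. Then $Z\leq\max\{Z(0),(C_n)^n\}$. This bound is independent of $M$, and $Z(0)$ is bounded uniformly in $y\in\mathcal Q$. So $Z\leq M/2$ if $M$ is large. This improves the second half of \eqref{e:boot} and proves Lemma \ref{l:boot}. \qed

\subsection{Selection of the data}
For $y\in\mathcal Q$, let $t_*(y)\leq1$ be the supremum of the times $t_1$ for which the solution is trapped on $[0,t_1]$. Suppose that $t_*(y)<1$ for every $y$. By \eqref{e:boot} and Lemma \ref{l:energy}, the solution is smooth beyond $t_*(y)$, so $y(t_*)\in\p\mathcal Q$.

If $|y_j(t)|=\eta$ at some $t\leq t_*$, then \eqref{e:out} gives $\tau\frac d{dt}|y_j|\geq\frac\eta{2N}>0$. Hence $y(t)$ leaves $\mathcal Q$ transversally as soon as it touches the boundary. Together with continuous dependence on the data, this shows that $t_*$ is continuous on $\mathcal Q$ and vanishes on $\p\mathcal Q$. The map $y\mapsto y(t_*(y))$ is then a continuous retraction of $\mathcal Q$ onto $\p\mathcal Q$, which contradicts Brouwer's theorem.

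So $t_*(y)=1$ for some $y\in\mathcal Q$. By Lemma \ref{l:boot}, the corresponding solution is smooth on $[0,1)$ and satisfies $|\rho-1|+|u|\leq a_0$ and $\min u_x\leq-1/((\gamma+1)(1-t))$. Theorem \ref{t:super} is proved. \qed

\end{document}
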